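\documentclass[onecolumn,12pt]{IEEEtran}

\usepackage{amssymb,amsthm}
\usepackage[cmex10]{amsmath}
\usepackage[noadjust]{cite}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}
\newtheorem*{xrmk}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\F}{{\mathbb F}_q}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\spec}{\mathrm{Spec}}
\newcommand{\vepsi}{\underline{\epsilon}}

\begin{document}

\title{On the minimum distance of almost all cyclic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard lower bounds on the minimum distance of a cyclic code require a pattern among its zeros, and say little about a typical code. In this paper we prove a bound of Gilbert--Varshamov type for cyclic codes of every length $n$ prime to $q$. If $m$ is the order of $q$ modulo $n$, then all but a fraction $2(qm)^{-13}$ of the cyclic codes of length $n$ over $\F$ have minimum distance and dual distance greater than $n/(32m\log_2(qm))$. The method is compatible with self-duality. For $N=2(2^m-1)$ with $m$ odd, almost all binary self-dual cyclic codes of length $N$ have minimum distance greater than $0.29N/(\log_2N\log_2\log_2N)$, and a bound of the same order holds for duadic codes. This is within a factor $O(\log\log N)$ of the distance of BCH codes, whereas the published bounds are of order $\sqrt N$. In odd characteristic we give explicit self-dual negacyclic codes which reach the BCH order $N/\log N$. We also find the exact minimum distance of almost all codes in a range of Xiong's construction. Finally, for codes over elementary abelian groups we show that $n/(\log n\log\log n)$ is the true order of the typical minimum distance.
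\end{abstract}

\section{Introduction}\label{sec1}

Cyclic codes are among the most widely used error-correcting codes, yet their minimum distance is poorly understood. A random linear code has large minimum distance, by the argument of Gilbert and Varshamov. The same bound is attained by nonlinear cyclic codes \cite{HLSY}. For linear cyclic codes over a fixed field the argument breaks down, since there are too few codes, and whether they can be asymptotically good is an old open problem (see \cite{EKL}). The usual benchmark is the family of primitive BCH codes, whose minimum distance at a fixed rate is of order $n/\log n$ \cite{Ber}. Under a form of Artin's conjecture, Berlekamp and Justesen \cite{BJ} reached $n/\sqrt{\log n}$ at rates below $1/2$.

Much recent work concerns cyclic codes of rate about $1/2$ which resemble quadratic residue codes. Ding \cite{Ding} constructed such codes when the length is a product of two primes. Xiong \cite{Xiong} (see also \cite{XZ}) analysed them, and introduced a family in which one sign is chosen freely for each cyclotomic coset. In both cases computation shows that many choices give excellent codes, while the proved bounds are far smaller, and Xiong asked for better ones.

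The gap is similar for duadic codes, for self-dual cyclic codes, and for cyclic codes whose minimum distance $d$ and dual distance $d^\perp$ are both required to be large. A long run of consecutive zeros is not available here. For instance, a narrow-sense primitive BCH code contains its dual only when its designed distance is $O(\sqrt n)$ \cite{AKS}. For binary self-dual cyclic codes of length $N$, Heijne and Top \cite{HT} obtained $d\ge\frac12\sqrt{N+2}$, Chen and Ding \cite{CD} reached $\sqrt N$, and the value $\sqrt N$ has recently been exceeded in \cite{WSZCD} (see also \cite{HZZ}). For binary cyclic codes of rate about $1/2$, the constructions in \cite{TD,ZFQ,HH} give $d\cdot d^\perp$ up to about $2n$. To our knowledge, for fixed $q$ the published bounds for these families are as in the middle column below.

\begin{center}
\begin{tabular}{|c||c||c|}
\hline\hline
Family of length $n$ & Published order & This paper\\
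\hline\hline
cyclic, $\min\{d,d^\perp\}$ & $\sqrt n$ & $n/(\log n\log\log n)$, almost all codes\\
\hline
duadic & $\sqrt n$ & $n/(\log n\log\log n)$, almost all codes\\
\hline
self-dual cyclic, $q$ even & $\sqrt n$ & $n/(\log n\log\log n)$, almost all codes\\
\hline
self-dual negacyclic, $q$ odd & $\sqrt n$ & $n/\log n$, explicit\\
\hline\hline
\end{tabular}

\smallskip
{\small Each entry is a lower bound along an infinite sequence of lengths.}
\end{center}

In this paper we show that no pattern among the zeros is needed: it is enough to choose them at random. The main idea is to count the check polynomials of the words of small weight, rather than the words. Those of degree at most $\ell$ are few, and our bound on their number does not depend on the length (Theorem \ref{thm1} in Section \ref{sec2}). We deduce a lower bound for almost all cyclic codes of any given length (Theorem \ref{thm2} in Section \ref{sec3}), and for almost all duadic and self-dual cyclic codes (Theorems \ref{thm3} and \ref{thm4} in Section \ref{sec4}). The negacyclic codes come from a separate, explicit argument which uses Xiong's decomposition (Theorem \ref{thm5}). For Xiong's own codes of length $pr$, we replace his bound of order $\sqrt p$ by the exact value $p$, for almost all signs and suitable $r$ (Theorem \ref{thm6} in Section \ref{sec5}). In Section \ref{sec6} we adapt the method to elementary abelian groups, where we also prove a matching upper bound (Theorem \ref{thm7}). We do not settle whether good cyclic codes exist; Section \ref{sec7} lists what remains open.

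\section{Check polynomials of words of small weight}\label{sec2}

We begin by fixing notation. Let $\F$ be the field with $q$ elements, let $n\ge1$ and let $\lambda\in\F^*$. Vectors in $\F^n$ are identified with polynomials of degree less than $n$, and so with elements of $\F[x]/(x^n-\lambda)$. A \emph{$\lambda$-constacyclic code} is an ideal $\C=(g(x))$ of this ring, where the \emph{generator polynomial} $g(x)$ is a monic divisor of $x^n-\lambda$. Its \emph{check polynomial} is $h(x)=(x^n-\lambda)/g(x)$, and $\dim\C=\deg h$. The code is \emph{cyclic} if $\lambda=1$ and \emph{negacyclic} if $\lambda=-1$. In these two cases $\C^\perp$ has check polynomial $g^*$, where $*$ denotes the monic reciprocal. We write $\wt$ for the Hamming weight and $d(\C)$ for the minimum distance, with $d(\{0\})=\infty$.

For a nonzero word $c(x)$ put
\[h_c(x):=\frac{x^n-\lambda}{\gcd(c(x),x^n-\lambda)}.\]
This is the check polynomial of the smallest code containing $c$. Thus $c\in\C$ if and only if $h_c\mid h$.

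For $0<\delta\le1/2$ let
\[H_q(\delta):=\delta\ln(q-1)-\delta\ln\delta-(1-\delta)\ln(1-\delta).\]
We use the standard estimates
\begin{equation}\label{eq:ball}
\#\{v\in\F^L:\wt(v)\le\delta L\}\le e^{LH_q(\delta)},\qquad H_q(\delta)\le\delta\ln(eq/\delta).
\end{equation}

\begin{defn}
Let $\kappa$ be a positive integer and let $0<\rho<1$. A random $\lambda$-constacyclic code with check polynomial $h$ is \emph{$(\kappa,\rho)$-spread} if
\[\Pr[f\mid h]\le2\rho^{\lceil\deg f/\kappa\rceil}\]
for every monic divisor $f$ of $x^n-\lambda$. Here $f\mid h$ is the event that $f$ divides $h$.
\end{defn}

The following theorem is the basis of the paper.

\begin{thm}\label{thm1}
Let $0<\delta\le1/2$ and let $\B:=\{h_c:0<\wt(c)\le\delta n\}$. Then:
\begin{itemize}
\item[1)] every polynomial in $\B$ has degree at least $1/\delta$;
\item[2)] for every integer $\ell\ge1$,
\[\#\{f\in\B:\deg f\le\ell\}\le e^{2\ell H_q(\delta)}.\]
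\end{itemize}
Let $\C$ be a $(\kappa,\rho)$-spread random code of length $n$. Then:
\begin{itemize}
\item[3)] if $\theta:=\rho\,e^{2\kappa H_q(\delta)}<1$, we have
\[\Pr[d(\C)\le\delta n]\le\frac{2\,\theta^{\lceil1/(\delta\kappa)\rceil}}{1-\theta}.\]
In particular,
\begin{itemize}
\item[3.1)] if $\rho=1/2$, then with probability at least $1-(q\kappa)^{-13}$,
\[d(\C)>\frac{n}{32\kappa\log_2(q\kappa)};\]
\item[3.2)] if $q$, $\rho$ and $0<\varepsilon<1$ are fixed and $\kappa\to\infty$, then with probability $1-o(1)$, uniformly in $n$,
\[d(\C)>(1-\varepsilon)\frac{n\ln(1/\rho)}{2\kappa\ln\kappa}.\]
\end{itemize}
\end{itemize}
\end{thm}

\begin{proof}
To a nonzero word $c(x)=\sum_{i<n}c_ix^i$ we attach the power series
\[F_c(x):=\frac{c(x)}{\lambda-x^n}=\sum_{j\ge0}\lambda^{-j-1}x^{jn}c(x).\]
Its coefficient of $x^i$ is nonzero if and only if $c_{i\bmod n}\ne0$. In lowest terms,
\[F_c=u_c/h_c,\qquad u_c\ne0,\quad\deg u_c<\deg h_c,\quad h_c(0)\ne0.\]
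For $L\ge1$ let $W_L(c)\in\F^L$ be the vector of the first $L$ coefficients of $F_c$. We allow $L>n$.

Consider the shifts $c^{(s)}:=x^sc(x)\bmod(x^n-\lambda)$ for $0\le s<n$. Since $x$ is prime to $x^n-\lambda$, we have $h_{c^{(s)}}=h_c$. Each coordinate is nonzero in exactly $\wt(c)$ of these $n$ shifts. Therefore
\begin{equation}\label{eq:avg}
\sum_{s=0}^{n-1}\wt\left(W_L(c^{(s)})\right)=L\cdot\wt(c).
\end{equation}

1). Let $0<\wt(c)\le\delta n$ and take $L=\deg h_c$. If $W_L(c^{(s)})=0$, then $x^L$ divides the nonzero polynomial $u_{c^{(s)}}$, whose degree is less than $L$. This is impossible. So every term on the left of (\ref{eq:avg}) is at least $1$, and $n\le L\delta n$.

2). Let $f\in\B$ with $\deg f\le\ell$. By (\ref{eq:avg}) with $L=2\ell$, we can choose a word $c$ such that
\[h_c=f,\qquad\wt(W_{2\ell}(c))\le2\ell\delta.\]
We claim that the resulting map $f\mapsto W_{2\ell}(c)$ is injective. Suppose that $W_{2\ell}(c)=W_{2\ell}(c')$, where $h_c$ and $h_{c'}$ have degree at most $\ell$. Then $x^{2\ell}$ divides
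\[h_ch_{c'}(F_c-F_{c'})=u_ch_{c'}-u_{c'}h_c,\]
which is a polynomial of degree less than $2\ell$. Hence $F_c=F_{c'}$, and comparing the monic denominators in lowest terms gives $h_c=h_{c'}$. Now 2) follows from (\ref{eq:ball}).

3). If $d(\C)\le\delta n$, then some $f\in\B$ divides the check polynomial of $\C$. We group the polynomials $f\in\B$ by the value of $k=\lceil\deg f/\kappa\rceil$. By 1), only values $k\ge\lceil1/(\delta\kappa)\rceil$ occur. By 2), each value occurs at most $e^{2k\kappa H_q(\delta)}$ times. Hence
\[\Pr[d(\C)\le\delta n]\le\sum_{k\ge\lceil1/(\delta\kappa)\rceil}2\rho^ke^{2k\kappa H_q(\delta)}=\frac{2\,\theta^{\lceil1/(\delta\kappa)\rceil}}{1-\theta}.\]

For 3.1), put $\tau=\log_2(q\kappa)\ge1$ and $\delta=1/(32\kappa\tau)$. Since $\ln\tau\le\tau-1$,
\[\ln(eq/\delta)=\ln(32e)+\tau\ln2+\ln\tau\le5.2\,\tau.\]
By (\ref{eq:ball}) we get $2\kappa H_q(\delta)\le0.325$, so $\theta<0.7$. As $0.7^{32}<2^{-16}$, the probability in 3) is at most
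\[\tfrac{20}{3}\cdot0.7^{32\tau}\le2^{3-16\tau}\le2^{-13\tau}=(q\kappa)^{-13}.\]

For 3.2), put $\delta=(1-\varepsilon)\ln(1/\rho)/(2\kappa\ln\kappa)$. Then $\ln(eq/\delta)=(1+o(1))\ln\kappa$, so that
\[2\kappa H_q(\delta)\le(1-\varepsilon+o(1))\ln(1/\rho).\]
Thus $\theta\le\rho^{\varepsilon/2}$ for large $\kappa$, while $1/(\delta\kappa)\to\infty$. So the probability in 3) tends to $0$.
\end{proof}

\begin{xrmk}
Both ingredients of 2) are classical. That $2\ell$ terms determine a linear recurrence of order $\ell$ underlies the Berlekamp--Massey algorithm \cite{Mas}. Averaging over shifts of an information set is the usual way to bound the number of light words in one given code (see \cite{BM}). Here we combine them to count across all codes at once. The cost of a polynomial is then proportional to its degree and not to $n$, and so is the gain from the randomness of $\C$. Part 1) is the familiar uncertainty principle \cite{EKL}.
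\end{xrmk}

\section{Almost all cyclic codes}\label{sec3}

In this section $\gcd(n,q)=1$, and $m=\ord_n(q)$ is the multiplicative order of $q$ modulo $n$. Thus $x^n-1$ is a product of distinct irreducible polynomials over $\F$, each of degree at most $m$.

\begin{defn}
For $0<R<1$, let $\C_R$ be the random cyclic code of length $n$ whose check polynomial contains each irreducible factor of $x^n-1$ independently with probability $R$.
\end{defn}

The code $\C_{1/2}$ is uniformly distributed among all cyclic codes of length $n$ over $\F$.

\begin{thm}\label{thm2}
\begin{itemize}
\item[1)] For every $q$ and $n$ as above, all but a fraction at most $2(qm)^{-13}$ of the cyclic codes $\C$ of length $n$ over $\F$ satisfy
\[\min\{d(\C),d(\C^\perp)\}>\frac{n}{32m\log_2(qm)}.\]
\item[2)] Fix $q$, $R$ and $0<\varepsilon<1$, and let $n\to\infty$ with $m=o(n)$. With probability $1-o(1)$, the code $\C_R$ has dimension $(R+o(1))n$ and
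\[d(\C_R)>(1-\varepsilon)\frac{n\ln(1/R)}{2m\ln m},\qquad d(\C_R^\perp)>(1-\varepsilon)\frac{n\ln(1/(1-R))}{2m\ln m}.\]
\item[3)] Fix $q$, $0<\gamma<1$ and $0<\delta\le1/2$ with $2H_q(\delta)<\gamma\ln q$. Let $n=q^m-1\to\infty$ and $R=n^{-\gamma}$. With probability $1-o(1)$, the code $\C_R$ has dimension $(1+o(1))n^{1-\gamma}$ and $d(\C_R)>\delta n$.
\end{itemize}
\end{thm}

\begin{proof}
A divisor $f$ of $x^n-1$ has at least $\lceil\deg f/m\rceil$ irreducible factors, so $\C_R$ is $(m,R)$-spread. Since $f\mapsto f^*$ permutes the irreducible factors of $x^n-1$, the code $\C_R^\perp$ has the distribution of $\C_{1-R}$. The distance bounds in 1) and 2) now follow from 3.1) and 3.2) of Theorem \ref{thm1}; note that $m\ge\log_qn\to\infty$. In 3) we have $\theta=n^{-\gamma}e^{2mH_q(\delta)}\to0$, and 3) of Theorem \ref{thm1} applies.

The dimension of $\C_R$ has mean $Rn$ and variance at most $Rmn$. In 2) and 3) we have $m=o(Rn)$, so the claims on the dimension follow from Chebyshev's inequality.
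\end{proof}

\begin{xrmk}
Let $q$ be fixed. The bound in 1) exceeds $\sqrt n$ by a power of $n$ whenever $m\le n^{1/2-\varepsilon}$, whether $n$ is prime or composite. For $n=q^m-1$ it has order $n/(\log n\log\log n)$. It gives nothing when $m$ is comparable to $n$, and it does not apply to any single prescribed code.
\end{xrmk}

\section{Duadic codes and self-dual codes}\label{sec4}

In Subsections \ref{sec4a} and \ref{sec4b} we assume that
\begin{itemize}
\item[4.1)] $n\ge3$ is odd and $\gcd(n,q)=1$;
\item[4.2)] $m=\ord_n(q)$ is odd.
\end{itemize}
For every $q$ these conditions hold for $n=(q^m-1)/(q-1)$ with $m\ge3$ odd, and then $m\le1+\log_qn$.

Suppose that an $n$-th root of unity $\xi$ satisfies $\xi^{q^i}=\xi^{-1}$. The degree of $\xi$ over $\F$ divides both $2i$ and the odd number $m$, so it divides $i$. Hence $\xi^2=1$, and $\xi=1$. It follows that the factorization into irreducible polynomials has the form
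\[x^n-1=(x-1)\prod_{i=1}^{s}f_i(x)f_i^*(x).\]

\subsection{Duadic and dual-containing codes}\label{sec4a}

\begin{defn}
Assume 4.1)--4.2) and let $0<\alpha\le1/2$. Independently for each $i$, let $g_i$ be $f_i$, $f_i^*$ or $1$ with probabilities $\alpha$, $\alpha$ and $1-2\alpha$. Let $\D_\alpha$ be the cyclic code of length $n$ generated by $g=g_1\cdots g_s$.
\end{defn}

Since $gg^*$ divides $x^n-1$, we always have $\D_\alpha^\perp\subset\D_\alpha$. The code $\D_{1/2}$ is uniformly distributed among the $2^s$ odd-like duadic codes of length $n$ with splitting given by $-1$ (see \cite[Chapter 6]{Huf}). These have dimension $(n+1)/2$.

\begin{thm}\label{thm3}
Assume 4.1)--4.2).
\begin{itemize}
\item[i)] All but a fraction at most $(qm)^{-13}$ of the odd-like duadic codes of length $n$ with splitting given by $-1$ have minimum distance greater than $n/(32m\log_2(qm))$.
\item[ii)] Fix $q$, $\alpha$ and $0<\varepsilon<1$, and let $n\to\infty$. With probability $1-o(1)$,
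\[d(\D_\alpha)>(1-\varepsilon)\frac{n\ln(1/(1-\alpha))}{2m\ln m}.\]
If $m=o(n)$, then also $\dim\D_\alpha=(1-\alpha+o(1))n$ with probability $1-o(1)$.
\end{itemize}
\end{thm}

\begin{proof}
A divisor $f$ of $x^n-1$ divides the check polynomial of $\D_\alpha$ if and only if it is prime to every $g_i$. If exactly one of $f_i,f_i^*$ divides $f$, then $f$ is prime to $g_i$ with probability $1-\alpha$. If both do, the probability is $1-2\alpha\le(1-\alpha)^2$. Moreover $f$ has at least $\lceil\deg f/m\rceil-1$ irreducible factors other than $x-1$. Since $1-\alpha\ge1/2$, the code $\D_\alpha$ is $(m,1-\alpha)$-spread, and Theorem \ref{thm1} gives both distance bounds. Finally, $\deg g$ has mean $\alpha(n-1)$ and variance at most $mn$, which gives the dimension.
\end{proof}

\begin{xrmk}
Theorem \ref{thm3} bounds the weight of all nonzero words, while the classical square-root bound for duadic codes concerns only the odd-like words. For $q=2$ and $n=2^m-1$, the extensions of the codes in i) are doubly even and self-dual \cite[Section 6.5]{Huf}. The CSS construction (see \cite{AKS}) turns the codes in ii) into quantum cyclic codes of any asymptotic rate $1-2\alpha\in(0,1)$ with minimum distance $\Omega(n/(\log n\log\log n))$.
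\end{xrmk}

\begin{exam}
Let $q=2$, $m=31$ and $n=2^{31}-1$. Take $\rho=1/2$ and $\delta=10^{-3}$ in 3) of Theorem \ref{thm1}. Then $\theta<0.817$ and $\lceil1/(\delta m)\rceil=33$, so the probability there is less than $0.02$. Hence more than $98\%$ of the duadic codes in i) have $d>2\cdot10^6$, whereas $\sqrt n<46341$.
\end{exam}

\subsection{Self-dual cyclic codes}\label{sec4b}

Self-dual cyclic codes exist only when both $q$ and the length are even. Let $q$ be even and $N=2n$, so that $x^N-1=(x^n-1)^2$. The cyclic code of length $N$ generated by $G$ is self-dual if and only if $GG^*=x^N-1$. So there are $3^s$ such codes, with generator polynomials
\begin{equation}\label{eq:G}
G=(x-1)\prod_{i=1}^sf_i^{\,a_i}(f_i^*)^{2-a_i},\qquad a_i\in\{0,1,2\}.
\end{equation}

\begin{thm}\label{thm4}
Assume 4.1)--4.2), let $q$ be even and let $N=2n$.
\begin{itemize}
\item[i)] There is a self-dual cyclic code of length $N$ over $\F$ with minimum distance greater than $N/(64m\log_2(qm))$.
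\item[ii)] Fix $q$ and $0<\varepsilon<1$, and let $n\to\infty$. All but a fraction $o(1)$ of the self-dual cyclic codes $\C$ of length $N$ over $\F$ satisfy
\[d(\C)>(1-\varepsilon)\frac{N\ln(3/2)}{2m\ln m}.\]
\item[iii)] In particular, if $N=2(2^m-1)$ and $m\to\infty$ through odd values, then almost all binary self-dual cyclic codes $\C$ of length $N$ satisfy
\[d(\C)>\frac{0.29\,N}{\log_2N\,\log_2\log_2N}.\]
\end{itemize}
\end{thm}

\begin{proof}
Let $\C=(G)$ with $G$ as in (\ref{eq:G}). Let $g$ be the product of the irreducible polynomials whose squares divide $G$, and let $\D=(g)$, a cyclic code of length $n$. The irreducible factors of $x^n-1$ missing from $G$ are those of $g^*$. So $\gcd(G,x^n-1)=(x^n-1)/g^*$, which generates $\D^\perp$. We first recall the proof of the known inequality (see \cite{vL})
\begin{equation}\label{eq:uv}
d(\C)\ge\min\{d(\D^\perp),\,2d(\D)\}.
\end{equation}
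Let $0\ne c\in\C$, and let $\bar c$ be its remainder modulo $x^n-1$. Then $\bar c\in\D^\perp$ and $\wt(c)\ge\wt(\bar c)$, which suffices if $\bar c\ne0$. Otherwise $c=(x^n-1)u$ with $u\ne0$ and $\deg u<n$, so $\wt(c)=2\wt(u)$. As $g^2\mid c$ and $x^n-1$ is squarefree, $u\in\D$. This proves (\ref{eq:uv}).

i). Every duadic code in Theorem \ref{thm3} i) arises as $\D$ for a choice of $a_i\in\{0,2\}$. Since $\D^\perp\subset\D$, we get $d(\C)\ge d(\D)$, and i) follows.

ii). If $\C$ is uniformly distributed, then the $a_i$ are independent and uniform, so $\D$ is distributed as $\D_{1/3}$. The check polynomial $g^*$ of $\D^\perp$ contains each of $f_i,f_i^*$ with probability $1/3$. It never contains both, and never contains $x-1$. Thus $\D^\perp$ is $(m,1/3)$-spread. By Theorems \ref{thm1} and \ref{thm3}, with probability $1-o(1)$ the right side of (\ref{eq:uv}) exceeds
\[(1-\varepsilon)\frac{n}{2m\ln m}\min\{\ln3,\,2\ln(3/2)\}=(1-\varepsilon)\frac{N\ln(3/2)}{2m\ln m}.\]

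iii). This follows from ii), since $m<\log_2N$ and $\frac12\log_2(3/2)>0.292$.
\end{proof}

\subsection{Self-dual negacyclic codes}

For odd $q$, the role of self-dual cyclic codes is played by self-dual negacyclic codes. A family of length $N=(q^m-1)/2$ with $d=q^{m/2}$ for even $m$ is known (see the list in \cite[Section I]{WSZCD}). When $m$ is a power of $2$ we can do much better, without any randomness. We split a word into shorter words as in \cite[Theorem 1]{Xiong}, and arrange that each of them lies in a Reed--Solomon code, as in the concatenated codes of \cite{BJ}.

Let $q$ be odd and let $m\ge2$ be a power of $2$. Write
\[2N=q^m-1=Mr,\qquad M\text{ a power of }2,\quad r\text{ odd}.\]
Both factors in $q^m-1=(q^{m/2}-1)(q^{m/2}+1)$ are even, so neither is divisible by $M$. Hence $q$ has order $m$ modulo $M$, and the only involution $q^{m/2}$ in the group it generates is not $-1$. We can therefore choose a set $U$ such that each odd residue modulo $M$ is uniquely of the form $\pm q^iu$ with $0\le i<m$ and $u\in U$.

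\begin{defn}
Identify $\Z_{2N}$ with $\Z_M\times\Z_r$. Let $J=\{1,\ldots,(r-1)/2\}\subset\Z_r$ and
\[Z:=\bigcup_{i=0}^{m-1}q^i\Big(\big(U\times(J\cup\{0\})\big)\cup\big((-U)\times J\big)\Big).\]
Let $\beta$ be a primitive element of $\FF_{q^m}$. We define $\mathcal N$ to be the negacyclic code of length $N$ generated by $\prod_{t\in Z}(x-\beta^t)$.
\end{defn}

The roots of $x^N+1$ are the $\beta^t$ with $t$ odd, and $qZ=Z$. So $\mathcal N$ is a code over $\F$.

\begin{thm}\label{thm5}
The code $\mathcal N$ is self-dual, and
\[d(\mathcal N)\ge\frac{r+1}{2}>\frac{N}{(q+1)\log_q(2N+1)}.\]
\end{thm}

\begin{proof}
The group $\Z_r$ is the disjoint union of $J\cup\{0\}$ and $-J$. So $Z$ and $-Z$ partition the odd residues modulo $2N$, which means that $\mathcal N$ is self-dual.

Write $\beta=\zeta\eta$, where $\zeta$ and $\eta$ have orders $M$ and $r$. For $0\ne c\in\mathcal N$ and odd $a\in\Z_M$, put
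\[c_a(x):=c(\zeta^ax)\bmod(x^r-1).\]
Then $\wt(c_a)\le\wt(c)$, and $c(\beta^t)=c_a(\eta^j)$ for $t=(a,j)$. Since $\deg c<N$, we have $c(\beta^t)\ne0$ for some odd $t$. Thus $c_a\ne0$ for some $a=\pm q^iu$. This $c_a$ vanishes at $(\eta^{q^i})^j$ for all $j\in J$, and $\eta^{q^i}$ has order $r$. The BCH bound gives $\wt(c_a)\ge(r+1)/2>N/M$.

Finally, $q^m-1=(q^2-1)(q^2+1)(q^4+1)\cdots(q^{m/2}+1)$. The power of $2$ in $q^2-1$ is at most $2(q+1)$, and each of the other $\log_2m-1$ factors is congruent to $2$ modulo $4$. Hence $M\le(q+1)m$, and $m=\log_q(2N+1)$.
\end{proof}

\begin{exam}
Let $q=3$. For $m=8$ we obtain a self-dual $[3280,1640]$ code with $d\ge103$, compared with $3^4=81$. For $m=16$ we obtain $d\ge336303$, compared with $3^8=6561$.
\end{exam}

\section{Cyclic codes from Xiong's construction}\label{sec5}

We now turn to the family in \cite[Section III]{Xiong}. In this section we assume that
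\begin{itemize}
\item[5.1)] $p$ is an odd prime and $q$ is a nonzero square modulo $p$;
\item[5.2)] $r\ge2$ is prime to $pq$, and $m=\ord_r(q)$.
\end{itemize}
Let $\beta$ be a primitive $pr$-th root of unity. Let $\Lambda$ be the set of sign vectors $\vepsi=(\epsilon_t)_{t\in\Z_r}$ which are constant on the $q$-cyclotomic cosets modulo $r$. For $\vepsi\in\Lambda$, Xiong's code $\C_{\vepsi}$ is the cyclic $[pr,(p+1)r/2]$ code over $\F$ whose zeros are the $\beta^i$ with Legendre symbol $\left(\frac ip\right)=\epsilon_{i\bmod r}$. He proved a lower bound between $\sqrt p$ and $\sqrt{2p}$ on its minimum distance, and his first open question asks for an improvement when $\vepsi$ is not constant.

\begin{thm}\label{thm6}
Assume 5.1)--5.2) and put $\kappa=(p-1)m/2$.
\begin{itemize}
\item[i)] For every $\vepsi\in\Lambda$ we have $d(\C_{\vepsi})\le p$.
\item[ii)] For all but a fraction at most $(q\kappa)^{-13}$ of the $\vepsi\in\Lambda$,
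\[d(\C_{\vepsi})\ge\min\left\{p,\ \frac{r}{32m\log_2(qpm)}\right\}.\]
In particular $d(\C_{\vepsi})=p$ for these $\vepsi$ if $r\ge32pm\log_2(qpm)$.
\end{itemize}
\end{thm}

\begin{proof}
i). No $r$-th root of unity is a zero of $\C_{\vepsi}$. So the code contains the word $(x^{pr}-1)/(x^r-1)$, which has weight $p$.

ii). Write the check polynomial of $\C_{\vepsi}$ as $(x^r-1)h'$, and let $\C'$ be the code with check polynomial $h'$. The roots of $h'$ are the $\beta^i$ with $\left(\frac ip\right)=-\epsilon_{i\bmod r}$. At most $\kappa$ of them have $i\bmod r$ in a given cyclotomic coset. If a polynomial $f$ divides $h'$ for some $\vepsi$, then the roots of $f$ involve at least $\lceil\deg f/\kappa\rceil$ cosets, and the condition $f\mid h'$ prescribes the sign on each. So for uniform $\vepsi$ the code $\C'$ is $(\kappa,1/2)$-spread. By Theorem \ref{thm1}, with probability at least $1-(q\kappa)^{-13}$,
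\[d(\C')>\frac{pr}{32\kappa\log_2(q\kappa)}>\frac{r}{16m\log_2(qpm)}.\]
Let $0\ne c\in\C_{\vepsi}$ and $c'=(x^r-1)c\in\C'$. If $c'=0$, then $c$ has period $r$, so $\wt(c)\ge p$. Otherwise $2\wt(c)\ge\wt(c')\ge d(\C')$. This proves ii).
\end{proof}

\begin{xrmk}
Of two consecutive numbers of the form $r=(q^m-1)/(q-1)$, at least one is prime to $p$. So for fixed $q$ and every $p$ as in 5.1), the condition for $d(\C_{\vepsi})=p$ is met by infinitely many $r$, the least of which is $O(p\log^2p)$.
\end{xrmk}

\section{Application to abelian codes}\label{sec6}

The factor $\log\log n$ in our bounds may look like a defect of the proof. In this section we apply the same strategy to elementary abelian groups. It gives a bound of the same order, and there this order is exact.

Fix a prime $p$ not dividing $q$. Let $\omega$ be a primitive $p$-th root of unity and $E=\F(\omega)$. Let $V=\FF_p^s$ and $n=p^s$, and put $\chi_t(x)=\omega^{t\cdot x}$ for $t,x\in V$. Every function $c:V\to E$ has a unique expansion $c=\sum_t\hat c(t)\chi_t$. We write $\spec(c)=\{t:\hat c(t)\ne0\}$. The ideals of the group algebra $\F[V]$ are the codes
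\[\A_S=\{c:V\to\F\ :\ \spec(c)\subset S\},\]
where $S\subset V$ is a union of orbits of the map $t\mapsto qt$, and $\dim\A_S=\#S$. Each orbit has fewer than $p$ elements.

\begin{thm}\label{thm7}
Fix $p$, $q$ and $0<R<1$, and let $S$ contain each orbit independently with probability $R$. There are constants $a_1,a_2>0$, depending only on $p,q,R$, such that with probability $1-o(1)$ as $s\to\infty$,
\[\frac{a_1n}{s\ln s}\le d(\A_S)\le\frac{a_2n}{s\ln s}.\]
\end{thm}

Over the complex numbers, a lower bound of this order follows from a theorem of Bourgain and Talagrand \cite{Tal}, for a suitable set containing a positive proportion of the characters. That proof compares $L^1$ and $L^2$ norms, which are not available over $\F$. We instead hash the frequencies into buckets, a standard device in sparse Fourier algorithms (see \cite{GOSSW}). The upper bound follows the subspace argument used for Hadamard matrices in \cite{BLLMR}.

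\begin{proof}
\emph{The lower bound.} Put $\sigma=\ln(1/R)/(2p)$. Choose $A\ge6$ so large that $pAH_2(2/A^2)\le\sigma/4$. Let $a_1=\sigma/(16pA)$ and $\delta=a_1/(s\ln s)$.

Let $c:V\to\F$ with $0<\wt(c)\le\delta n$, and put $\ell=\#\spec(c)$. The translates of $c$ span a space of dimension at most $\ell$ over $E$. The supports of the translates in a basis of this space cover $V$. Hence $\ell\ge1/\delta$.

Let $P=p^b$ be the power of $p$ with $A\ell\le P<pA\ell$. Choose an $s\times b$ matrix $Q$ over $\FF_p$ and a point $x\in V$, uniformly and independently. Call $t\in\spec(c)$ \emph{isolated} if $Q^Tt\ne Q^Tt'$ for every other $t'\in\spec(c)$. Let $e_0=0$, let $e_1,\ldots,e_s$ be the standard basis of $V$, and form the array
\[W(i,y)=c(x+e_i+Qy),\qquad0\le i\le s,\quad y\in\FF_p^b.\]
The expected number of non-isolated $t$ is at most $\ell^2/P\le\ell/A$. The expected weight of $W$ is at most $\delta(s+1)P$. By Markov's inequality we can fix $Q$ and $x$ so that both quantities are at most three times these bounds. Then the set $T$ of isolated elements has size at least $\ell/2$. The set $Y$ of those $u\in\FF_p^b$ which equal $Q^Tt$ for at least two $t\in\spec(c)$ has size at most $3\ell/(2A)\le2P/A^2$.

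We claim that $W$ and $Y$ determine $T$. Indeed, with the convention $t_0=0$,
\[B_i(u):=P^{-1}\sum_yW(i,y)\omega^{-u\cdot y}=\sum_{t:\,Q^Tt=u}\hat c(t)\chi_t(x)\omega^{t_i}.\]
For $u\notin Y$ the last sum has at most one nonzero term. So the elements $t\in T$ correspond to the $u\notin Y$ with $B_0(u)\ne0$, and their coordinates are given by $\omega^{t_i}=B_i(u)/B_0(u)$. This proves the claim.

Since $(s+1)H_q(3\delta)\to3a_1$, it follows from (\ref{eq:ball}) that for large $s$, and for every $\ell$, the number of sets $T$ which arise is at most
\[\exp\left((s+1)PH_q(3\delta)+PH_2(2/A^2)\right)\le e^{\sigma\ell/2}.\]
If $c\in\A_S$, then $T\subset S$. For a given $T$ this has probability at most $R^{\#T/p}\le e^{-\sigma\ell}$. Hence
\[\Pr[d(\A_S)\le\delta n]\le\sum_{\ell\ge1/\delta}e^{-\sigma\ell/2}=o(1).\]

\emph{The upper bound.} Let $X=\{t\in V:t_1=1\}$, an affine space of dimension $k=s-1$. Its points lie in distinct orbits, so they belong to $S$ independently. Let $j$ be the largest integer with
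\[\frac{p^j}{j+1}\le\frac{k\ln p}{2\ln(1/R)}.\]
Then $j=O(\ln s)$, and $p^j$ has order $s\ln s$. Since $p^i/(i+1)$ is nondecreasing in $i$, we have $R^{-p^i}\le p^{(i+1)k/2}$ for $0\le i\le j$.

The number $\nu(k,i)$ of $i$-dimensional flats in an affine space of dimension $k$ over $\FF_p$ satisfies
\[p^{(i+1)(k-i)}\le\nu(k,i)\le4p^{(i+1)(k-i)}.\]
Two independent uniform $j$-dimensional flats $F,F'\subset X$ meet in dimension $i$ with probability at most $\nu(j,i)^2/\nu(k,i)\le16p^{(i+1)(2j-k)}$. So the number $K$ of $j$-dimensional flats contained in $S\cap X$ satisfies
\[\frac{\mathbb E[K^2]}{\mathbb E[K]^2}=\mathbb E\left[R^{-\#(F\cap F')}\right]\le1+16\sum_{i=0}^jp^{(i+1)(2j-k/2)}=1+o(1).\]
By Chebyshev's inequality, with probability $1-o(1)$ the set $S$ contains a flat $v+V_0$ with $\dim V_0=j$. The function $\varphi=\sum_{t\in v+V_0}\chi_t$ equals $p^j\chi_v$ on $V_0^\perp$ and vanishes elsewhere. Choose $z\in E$ such that $c=\mathrm{Tr}_{E/\F}(z\varphi)$ is not identically zero. Then $\spec(c)\subset\bigcup_iq^i(v+V_0)\subset S$, so $c\in\A_S$. Since $\wt(c)\le n/p^j$, the upper bound follows.
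\end{proof}

\section{Conclusion}\label{sec7}

We have bounded the number of check polynomials of words of small weight (Theorem \ref{thm1}). As a result, whenever $q$ has small order modulo the length, large minimum distance is the rule among cyclic codes, duadic codes and self-dual cyclic codes (Theorems \ref{thm2}, \ref{thm3} and \ref{thm4}). In comparison with BCH codes, self-duality costs at most a factor $O(\log\log n)$ for cyclic codes, and at most a constant factor for negacyclic codes (Theorem \ref{thm5}). The method gives the exact distance for many of Xiong's codes and the exact order for random codes over elementary abelian groups (Theorems \ref{thm6} and \ref{thm7}).

There are only $2^{O(n/\log n)}$ cyclic codes of length $n=q^m-1$. To reach linear distance at a fixed rate by our argument, one would therefore need a much smaller count than the one in Theorem \ref{thm1}. We leave the following questions.
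\begin{itemize}
\item[(1)] Can the factor $\log m$ be removed from Theorems \ref{thm2}, \ref{thm3} and \ref{thm4}? Is there a sequence of lengths along which almost all cyclic codes have linear minimum distance? By Theorem \ref{thm7}, the latter fails for elementary abelian groups of fixed exponent.
\item[(2)] Can binary self-dual cyclic codes with the distance in Theorem \ref{thm4} be constructed explicitly and decoded efficiently?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AKS} S. A. Aly, A. Klappenecker and P. K. Sarvepalli, ``On quantum and classical BCH codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.

\bibitem{BM} L. M. J. Bazzi and S. K. Mitter, ``Some randomized code constructions from group actions,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.

\bibitem{Ber} E. R. Berlekamp, ``Long primitive binary BCH codes have distance $d\sim2n\ln R^{-1}/\log n\cdots$,'' \emph{IEEE Trans. Inf. Theory}, vol. 18, 1972.

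\bibitem{BJ} E. R. Berlekamp and J. Justesen, ``Some long cyclic linear binary codes are not so bad,'' \emph{IEEE Trans. Inf. Theory}, vol. 20, 1974.

\bibitem{BLLMR} J. B{\l}asiok, P. Lopatto, K. Luh, J. Marcinek and S. Rao, ``An improved lower bound for sparse reconstruction from subsampled Hadamard matrices,'' in \emph{Proc. IEEE FOCS}, 2019.

\bibitem{CD} H. Chen and C. Ding, ``Self-dual cyclic codes with square-root-like lower bounds on their minimum distances,'' \emph{IEEE Trans. Inf. Theory}, vol. 71, 2025.

\bibitem{Ding} C. Ding, ``Cyclotomic constructions of cyclic codes with length being the product of two primes,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.

\bibitem{EKL} S. Evra, E. Kowalski and A. Lubotzky, ``Good cyclic codes and the uncertainty principle,'' \emph{Enseign. Math.}, vol. 63, 2017.

\bibitem{GOSSW} P. Gopalan, R. O'Donnell, R. A. Servedio, A. Shpilka and K. Wimmer, ``Testing Fourier dimensionality and sparsity,'' \emph{SIAM J. Comput.}, vol. 40, 2011.

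\bibitem{HLSY} I. Haviv, M. Langberg, M. Schwartz and E. Yaakobi, ``Non-linear cyclic codes that attain the Gilbert--Varshamov bound,'' arXiv:1701.01043, 2017.

\bibitem{HT} B. Heijne and J. Top, ``On the minimal distance of binary self-dual cyclic codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.

\bibitem{HH} Z. Heng and J. Hu, ``Binary cyclic codes with simultaneously large minimum distances and dual distances,'' arXiv:2607.22137, 2026.

\bibitem{HZZ} B. Huang, J. Zhang and C.-A. Zhao, ``Self-dual cyclic codes with improved minimum distance estimates via extending the Chen--Ding construction,'' arXiv:2606.31294, 2026.

\bibitem{Huf} W. C. Huffman and V. Pless, \emph{Fundamentals of Error-Correcting Codes}. Cambridge University Press, 2003.

\bibitem{vL} J. H. van Lint, ``Repeated-root cyclic codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 37, 1991.

\bibitem{Mas} J. L. Massey, ``Shift-register synthesis and BCH decoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 15, 1969.

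\bibitem{Tal} M. Talagrand, ``Selecting a proportion of characters,'' \emph{Israel J. Math.}, vol. 108, 1998.

\bibitem{TD} C. Tang and C. Ding, ``Binary $[n,(n+1)/2]$ cyclic codes with good minimum distances,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, 2022.

\bibitem{WSZCD} X. Wang, X. Song, D. Zheng, H. Chen and C. Ding, ``Four constructions of self-dual binary cyclic codes with a lower bound on the minimum distances better than the square-root bound,'' arXiv:2606.02262, 2026.

\bibitem{Xiong} M. Xiong, ``On cyclic codes of composite length and the minimal distance,'' arXiv:1703.10758, 2017.

\bibitem{XZ} M. Xiong and A. Zhang, ``On cyclic codes of composite length and the minimum distance II,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021.

\bibitem{ZFQ} L. Zheng, W. Fang and R. Qiu, ``New constructions of binary cyclic codes with both relatively large minimum distance and dual distance,'' arXiv:2504.11010, 2025.

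\end{thebibliography}

\end{document}
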